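\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\W}{\mathbb W}
\newcommand{\HH}{\mathbb H}
\newcommand{\CC}{\mathscr C}
\newcommand{\F}{\mathscr F}
\newcommand{\LL}{\mathscr L}
\newcommand{\PC}{\mathscr P_2^{\mathscr C}}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\vv}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Ent}{\mathrm{Ent}}
\allowdisplaybreaks

\title{\bf Nonlinear Fokker--Planck Equations on Path Space: an Elementary Proof of Well-Posedness and Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
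\maketitle

\begin{abstract}
By solving the drift part of a path-distribution dependent SDE path by path, a short proof is given of the theorem of Huang, R\"ockner and Wang on existence, uniqueness and Wasserstein stability of martingale solutions to
$$\partial_t\mu(t)=L_{t,\mu_t}^*\mu_t,\qquad t\ge0,$$
where $\mu_t$ is a probability measure on $C([-r_0,0];\R^d)$. The proof uses no existence theorem for stochastic equations, no Burkholder--Davis--Gundy inequality and no Yamada--Watanabe theorem, and it improves a constant in the stability estimate from $4$ to $1$. The accompanying entropy and derivative estimates are also proved directly.
\end{abstract}

\section{Introduction}

The purpose of this paper is to simplify the proof of the well-posedness theorem in \cite{HRW} for nonlinear Fokker--Planck equations with memory. We first recall where these equations come from.

By It\^o's formula, the time marginals of a diffusion with generator $L$ satisfy the linear equation $\partial_t\mu(t)=L^*\mu(t)$, see \cite{BKRS}. When the coefficients depend on the current law, the diffusion is of McKean--Vlasov type and the equation is nonlinear, see for instance \cite{Sz,W18}. When they also depend on the past, the state at time $t$ is the segment $X_t=X(t+\cdot)|_{[-r_0,0]}$, and one arrives at
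\begin{equation}\label{SDE}
\dd X(t)=b(t,X_t,\LL_{X_t})\,\dd t+\si(t,X_t,\LL_{X_t})\,\dd W(t),
\end{equation}
where $\LL_{X_t}$ is the law of $X_t$. For monotone $b$ and Lipschitz $\si$, Huang, R\"ockner and Wang \cite{HRW} used \eqref{SDE} to solve the corresponding equation for measures on path space.

Their proof freezes the law, solves the resulting monotone stochastic functional equation by \cite[Corollary 4.1.2]{Wbook}, and iterates in distribution on short time intervals. The iteration was later replaced by a contraction on flows of laws, see \cite[Lemma 3.1]{BRW}, which is the shortest argument known to us, and also \cite{Hei} and \cite[Theorem 4.1]{HM}. All these proofs take the solvability of the frozen equation as an input, and most of the work lies there. In \cite{BRW} the input is the theorem of von Renesse and Scheutzow \cite{RS}, which is proved by an Euler scheme localized on compact sets of paths, stochastic Gronwall lemmas and tail bounds for H\"older norms. The Burkholder--Davis--Gundy (BDG) inequality and the Yamada--Watanabe theorem then give the estimates and weak uniqueness.

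We freeze the whole stochastic integral together with the law. What is left is a deterministic delay equation, which the Arzel\`a--Ascoli theorem solves. Since $\si$ is Lipschitz, one contraction on processes restores both the law and the noise coefficient, so the frozen stochastic equation never has to be solved. Square integrability, the contraction property and the Wasserstein estimate all come from one inequality, which follows from It\^o's formula.

The devices used here have a history. Treating additive noise first and Lipschitz multiplicative noise by iteration is classical for monotone SPDEs \cite{Par}; for a pathwise theory of McKean--Vlasov equations with additive noise, see \cite{CDFM}. Lemma \ref{ODE} uses Tonelli's delayed approximation, with a cut-off in the spirit of tamed schemes \cite{HJK}. Lemma \ref{MAX} applies Burkholder's method to a process and its running maximum, see \cite{Os,ABPST,Si}. Our contribution is to combine them into a complete short proof.

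Section 2 states the main theorem and the two regularity theorems of \cite{HRW}, and reduces them to assertions on \eqref{SDE}. Section 3 completes the proof of the main theorem. Sections 4 and 5 serve only the regularity theorems.

\section{Nonlinear equations for measures on path space}

Fix $r_0>0$ and let $\CC=C([-r_0,0];\R^d)$ carry the uniform norm $\|\cdot\|_\infty$. Write $\PC$ for the probability measures on $\CC$ with finite second moment, $\mathcal C(\mu,\nu)$ for the couplings of $\mu$ and $\nu$, and
$$\W_2(\mu,\nu)^2=\inf_{\pi\in\mathcal C(\mu,\nu)}\int\|\xi-\eta\|_\infty^2\,\pi(\dd\xi,\dd\eta).$$
The segments of a path $x$ are $x_t(\theta)=x(t+\theta)$, $\theta\in[-r_0,0]$. For matrices, $\|\cdot\|$ and $\|\cdot\|_{HS}$ are the operator and Hilbert--Schmidt norms.

Given measurable maps $b$ and $\si$ from $\R_+\times\CC\times\PC$ to $\R^d$ and $\R^d\otimes\R^d$ respectively, put, for $f\in C_0^\infty(\R^d)$,
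$$(L_{t,\mu}f)(\xi)=\tfrac12\,\mathrm{tr}\big\{(\si\si^*)(t,\xi,\mu)\nabla^2f(\xi(0))\big\}+\la b(t,\xi,\mu),\nabla f(\xi(0))\ra .$$
With $\mu(t)$ denoting the image of $\mu_t$ under $\xi\mapsto\xi(0)$, we study
\begin{equation}\label{FP}
\partial_t\mu(t)=L_{t,\mu_t}^*\mu_t .
\end{equation}

\begin{defn}
A continuous map $\mu_\cdot:\R_+\to\PC$ solves \eqref{FP} if, for all $t\ge0$ and $f\in C_0^\infty(\R^d)$, we have $\int_0^t\mu_s(|L_{s,\mu_s}f|)\,\dd s<\infty$ and
\begin{equation}\label{WEAK}
\int f\,\dd\mu(t)=\int f\,\dd\mu(0)+\int_0^t\mu_s(L_{s,\mu_s}f)\,\dd s .
\end{equation}
It is a \emph{martingale solution} if moreover, under some probability measure on $C([-r_0,\infty);\R^d)$, the coordinate process $X$ has $\LL_{X_t}=\mu_t$ for all $t\ge0$, and
$$M^f(t)=f(X(t))-\int_0^t(L_{s,\mu_s}f)(X_s)\,\dd s$$
is a martingale in the natural filtration of $X$ for each $f\in C_0^\infty(\R^d)$.
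\end{defn}

The assumptions are those of \cite{HRW}. In them $\kappa\ge0$ is a constant, $\alpha_i,\beta_i,K:\R_+\to\R_+$ are measurable and locally bounded, and the inequalities hold for all $t\ge0$, $\xi,\eta\in\CC$ and $\mu,\nu\in\PC$.
\begin{enumerate}
\item[$(H1)$] Each $b(t,\cdot,\cdot)$ is continuous, and
$$\|\si(t,\xi,\mu)-\si(t,\eta,\nu)\|^2\le\alpha_1(t)\|\xi-\eta\|_\infty^2+\alpha_2(t)\W_2(\mu,\nu)^2 .$$
\item[$(H2)$] The coefficients are monotone:
\begin{align*}
&2\la b(t,\xi,\mu)-b(t,\eta,\nu),\xi(0)-\eta(0)\ra+\|\si(t,\xi,\mu)-\si(t,\eta,\nu)\|_{HS}^2\\
&\qquad\le\beta_1(t)\|\xi-\eta\|_\infty^2+\beta_2(t)\W_2(\mu,\nu)^2-\kappa|\xi(0)-\eta(0)|^2 .
\end{align*}
\item[$(H3)$] $b$ maps bounded sets to bounded sets, and
$$|b(t,0,\mu)|^2+\|\si(t,0,\mu)\|^2\le K(t)\{1+\mu(\|\cdot\|_\infty^2)\}.$$
\end{enumerate}
For $\vv\in(0,1)$ and $\delta\in[0,\kappa]$, set
\begin{equation}\label{GAMMA}
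k_\vv=\frac{\alpha_1+\alpha_2}{\vv}+\beta_1+\beta_2,\qquad
\Gamma_{\vv,\delta}(t)=\frac1{1-\vv}\exp\bigg[(r_0-t)\delta+\frac{\e^{\delta r_0}}{1-\vv}\int_0^tk_\vv(s)\,\dd s\bigg].
\end{equation}
The main theorem is the following.

\begin{thm}\label{T1}
Under $(H1)$--$(H3)$, every $\mu_0\in\PC$ is the initial value of exactly one martingale solution $(\mu_t)_{t\ge0}$ of \eqref{FP}. Furthermore:
\begin{enumerate}
\item[$(1)$] $\sup_{t\le T}\mu_t(\|\cdot\|_\infty^2)<\infty$ for every $T>0$.
\item[$(2)$] Any two martingale solutions satisfy
$$\W_2(\mu_t,\nu_t)^2\le\W_2(\mu_0,\nu_0)^2\inf_{\vv\in(0,1),\,\delta\in[0,\kappa]}\Gamma_{\vv,\delta}(t),\qquad t\ge0 .$$
\end{enumerate}
\end{thm}

Below, $\mu_t$ and $\nu_t$ are the martingale solutions from $\mu_0,\nu_0\in\PC$. The regularity results need the next condition, which implies $(H1)$--$(H3)$.
\begin{enumerate}
\item[{\bf(A)}] $\si(t,\xi,\mu)=\si(t,\xi(0))$ is invertible, and for some increasing $\kappa_0,\kappa_1,\kappa_2,\lambda:\R_+\to\R_+$ and all values of the arguments,
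\begin{align*}
&|b(t,0,\mu)|^2+\|\si(t,x)\|^2\le\kappa_0(t)\{1+|x|^2+\mu(\|\cdot\|_\infty^2)\},\\
&\|\si(t,x)^{-1}\|\le\lambda(t),\qquad\|\si(t,x)-\si(t,y)\|_{HS}^2\le\kappa_1(t)|x-y|^2,\\
&|b(t,\xi,\mu)-b(t,\eta,\nu)|\le\kappa_2(t)\{\|\xi-\eta\|_\infty+\W_2(\mu,\nu)\}.
\end{align*}
\end{enumerate}
Let $\Ent(\nu|\mu)=\int\log\frac{\dd\nu}{\dd\mu}\,\dd\nu$ if $\nu\ll\mu$, and $\Ent(\nu|\mu)=\infty$ otherwise.

\begin{thm}\label{T2}
Assume {\bf(A)}.
\begin{enumerate}
\item[$(1)$] For some $\psi\in C(\R_+;\R_+)$ and all $\mu_0,\nu_0\in\PC$,
$$\Ent(\nu_t|\mu_t)\le\frac{\psi(t)}{t-r_0}\W_2(\mu_0,\nu_0)^2,\qquad t>r_0 .$$
\item[$(2)$] Suppose also that, for an increasing $\kappa_3:\R_+\to\R_+$,
\begin{equation}\label{OSC}
\|\si(t,x)-\si(t,y)\|\le\kappa_3(t)(1\wedge|x-y|),\qquad t\ge0,\ x,y\in\R^d .
\end{equation}
Then there is a positive $H\in C(\R_+)$ such that, for $t>r_0$ and $p>(1+\kappa_3(t)\lambda(t))^2$,
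$$\int\Big(\frac{\dd\nu_t}{\dd\mu_t}\Big)^{\frac1p}\dd\nu_t\le\inf_{\pi\in\mathcal C(\mu_0,\nu_0)}\int\e^{H(t)\big(1+\frac{|\xi(0)-\eta(0)|^2}{t-r_0}+\|\xi-\eta\|_\infty^2\big)}\pi(\dd\xi,\dd\eta).$$
\end{enumerate}
\end{thm}

\paragraph{Remark 2.1.} Theorem 2.1 of \cite{HRW} has $4(\alpha_1+\alpha_2)$ in place of $\alpha_1+\alpha_2$ in \eqref{GAMMA}, and in Theorem 2.2 of \cite{HRW} the function $H$ may depend on $p$. Both results are therefore contained in those above. As in \cite{HRW}, Pinsker's inequality turns Theorem \ref{T2}(1) into a total variation estimate.

\medskip
Finally, let $\HH^1$ consist of the absolutely continuous $\eta\in\CC$ with $\|\eta\|_{\HH^1}^2:=\int_{-r_0}^0|\eta'(s)|^2\dd s<\infty$. A measure $\mu$ is differentiable along $\eta$ if $\partial_\eta\mu(A)=\frac{\dd}{\dd\vv}\mu(A+\vv\eta)|_{\vv=0}$ exists for all Borel sets $A$ and defines a signed measure.

\begin{thm}\label{T3}
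Assume {\bf(A)}, with $\si(t,x)=\si(t)$ and each $b(t,\cdot,\mu)$ differentiable. There is $\Psi\in C(\R_+;\R_+)$ with the following property. For $t>r_0$, $\eta\in\HH^1$ and $\mu_0\in\PC$, the derivative $\partial_\eta\mu_t$ exists, it and $\mu_t^\eta:=\mu_t(\cdot+\eta)$ have densities with respect to $\mu_t$, and for all $p>1$,
$$\Ent(\mu_t^\eta|\mu_t)\le\Psi(t)J,\qquad
\int\Big(\frac{\dd\mu_t^\eta}{\dd\mu_t}\Big)^{\frac1p}\dd\mu_t^\eta\le\e^{\Psi(t)J},\qquad
\int\Big|\frac{\dd\partial_\eta\mu_t}{\dd\mu_t}\Big|^2\dd\mu_t\le\Psi(t)J,$$
where $J=J(t,\eta)=\frac{|\eta(-r_0)|^2}{t-r_0}+\|\eta\|_{\HH^1}^2$.
\end{thm}

\begin{proof}[Proof of Theorems \ref{T1}--\ref{T3}]
We show that the martingale solutions of \eqref{FP} are exactly the flows $(\LL_{X_t})_{t\ge0}$ of solutions to \eqref{SDE} in the sense of Definition \ref{SOL}. Theorem \ref{T1} then follows from Theorem \ref{TS} by taking the infimum over couplings of the initial laws. Likewise, Theorems \ref{T2} and \ref{T3} follow from Theorems \ref{TE} and \ref{TD}, since a locally bounded function has a positive continuous majorant.

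(a) Let $X$ solve \eqref{SDE}. By dominated convergence, $\mu_t=\LL_{X_t}$ is continuous in $\PC$. Fix $T>0$ and $f\in C_0^\infty(\R^d)$. For $\xi(0)\in\operatorname{supp}f$ and a unit vector $u$, apply $(H2)$ with the constant path $\eta\equiv\xi(0)-u$:
$$\la b(t,\xi,\mu_t),u\ra\le|b(t,\eta,\mu_t)|+\tfrac12\beta_1(t)\|\xi-\eta\|_\infty^2 .$$
These paths $\eta$ form a bounded set, and $\si$ grows linearly by $(H1)$ and $(H3)$. Hence $|L_{t,\mu_t}f|\le C(1+\|\cdot\|_\infty^2)$ for $t\le T$. This gives the required integrability. It also shows that $M^f$, a local martingale by It\^o's formula, is a martingale. Taking expectations gives \eqref{WEAK}.

(b) Conversely, let $X$ be the coordinate process of a martingale solution. Finitely many segments cover $[-r_0,T]$, so $\E\sup_{[-r_0,T]}|X|^2<\infty$. The rest is the standard argument of \cite[Section 4.5]{SV}. Write $\Sigma(t)=\si(t,X_t,\mu_t)$. Test functions equal to $x_i$ and $x_ix_j$ on large balls show that
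$$M(t)=X(t)-X(0)-\int_0^tb(s,X_s,\mu_s)\,\dd s$$
is a continuous local martingale with bracket $\int_0^t\Sigma\Sigma^*\dd s$. Adjoin an independent Brownian motion $W'$, and let $\Sigma^+$ be the Moore--Penrose inverse of $\Sigma$. By L\'evy's characterization, $\dd W=\Sigma^+\dd M+(\mathrm{Id}-\Sigma^+\Sigma)\,\dd W'$ defines a Brownian motion. Since $(\mathrm{Id}-\Sigma\Sigma^+)\Sigma=0$, we have $\dd M=\Sigma\,\dd W$. Thus $X$ solves \eqref{SDE}.
\end{proof}

\section{Well-posedness of path-distribution dependent SDEs}

Let $W$ be a $d$-dimensional Brownian motion on a filtered probability space $(\Omega,\F,(\F_t)_{t\ge0},\PP)$ satisfying the usual conditions, and put $\F_t=\F_0$ for $t<0$.

\begin{defn}\label{SOL}
A solution of \eqref{SDE} is a continuous adapted process $(X(t))_{t\ge-r_0}$ which satisfies \eqref{SDE} for $t\ge0$ and has $\E\sup_{[-r_0,T]}|X|^2<\infty$ for all $T>0$.
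\end{defn}

\begin{thm}\label{TS}
Assume $(H1)$--$(H3)$.
\begin{enumerate}
\item[$(1)$] For each $\zeta\in L^2(\Omega\to\CC;\F_0)$, \eqref{SDE} has a unique solution with $X_0=\zeta$.
\item[$(2)$] Any two solutions satisfy, for $t\ge0$, $\vv\in(0,1)$ and $\delta\in[0,\kappa]$,
$$\E\|X_t-Y_t\|_\infty^2\le\Gamma_{\vv,\delta}(t)\,\E\|X_0-Y_0\|_\infty^2 .$$
\item[$(3)$] The law of a solution depends only on $\LL_{X_0}$, and not on the probability space or the Brownian motion.
\end{enumerate}
\end{thm}

We need two lemmas. The first supplies every stochastic estimate in the proof.

\begin{lem}\label{MAX}
Let $Z$ be continuous and adapted on $[-r_0,t]$, with $\dd Z=B\,\dd s+\Sigma\,\dd W$ on $[0,t]$. Suppose that
$$2\la B,Z\ra+\|\Sigma\|_{HS}^2+\delta|Z|^2\le g$$
for a constant $\delta\ge0$ and a progressively measurable $g\ge0$. Then, for $\vv\in(0,1)$,
$$(1-\vv)\,\E\sup_{s\in[-r_0,t]}\e^{\delta s}|Z(s)|^2\le\E\|Z_0\|_\infty^2+\int_0^t\e^{\delta s}\,\E\Big[g(s)+\frac{\|\Sigma(s)\|^2}{\vv}\Big]\dd s .$$
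\end{lem}

\begin{proof}
Assume the right side is finite. For $c>0$, let
$$N(s)=c+\|Z_0\|_\infty^2+\int_0^s\e^{\delta r}\big\{g\,\dd r+2\la Z,\Sigma\,\dd W\ra\big\},\qquad S(s)=\max_{[0,s]}N .$$
It\^o's formula gives $\e^{\delta s}|Z(s)|^2\le N(s)$. So $S(t)$ dominates the supremum in the statement, and $\dd\la N\ra\le4S\e^{\delta s}\|\Sigma\|^2\dd s$. Put
$$Q=N+\frac{(S-N)^2}{4\vv S}.$$
The inequality $\frac{(S-N)^2}{4\vv S}+\vv S\ge S-N$ shows that $Q\ge(1-\vv)S$. Since $S$ increases only when $S=N$, It\^o's formula for $Q$ has no $\dd S$ term:
$$\dd Q=\Big(1-\frac{S-N}{2\vv S}\Big)\dd N+\frac{\dd\la N\ra}{4\vv S}.$$
The coefficient of $\dd N$ is at most $1$ and $g\ge0$, so the drift of $Q$ is at most $\e^{\delta s}(g+\|\Sigma\|^2/\vv)$. Also $Q(0)=c+\|Z_0\|_\infty^2$. Take expectations along a localizing sequence, apply monotone convergence to $S$, and let $c\downarrow0$.
\end{proof}

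The second lemma is deterministic.

\begin{lem}\label{ODE}
Let $F:[0,T]\times\CC\to\R^d$ be measurable, bounded on bounded sets and continuous in the second variable. Suppose that, for a constant $c\ge0$,
\begin{equation}\label{MON}
2\la F(t,\xi)-F(t,\eta),\xi(0)-\eta(0)\ra\le c\|\xi-\eta\|_\infty^2,\qquad t\in[0,T],\ \xi,\eta\in\CC .
\end{equation}
Then the equation $y(t)=\int_0^tF(s,y_s)\,\dd s$, $y_0=0$, has a unique continuous solution on $[-r_0,T]$. It is the uniform limit of the functions defined recursively by
$$y^n=0\ \text{ on }(-\infty,0],\qquad y^n(t)=\int_0^tF_n\big(s,y^n_{s-n^{-2}}\big)\,\dd s,\qquad F_n=F1_{\{|F|\le n\}} .$$
\end{lem}

\begin{proof}
Uniqueness follows from \eqref{MON} and Gronwall's lemma. Write $\xi=y^n_{s-n^{-2}}$. As $|F_n|\le n$, we have $|y^n(s)-\xi(0)|\le1/n$. Hence, by \eqref{MON} with $\eta=0$, for almost every $s$,
$$\frac{\dd}{\dd s}|y^n(s)|^2\le2+2\la F_n(s,\xi),\xi(0)\ra\le2+|F(s,0)|^2+(c+1)\sup_{r\le s}|y^n(r)|^2 .$$
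By Gronwall's lemma the $y^n$ are uniformly bounded. Thus $F$ is uniformly bounded along them, so they are uniformly Lipschitz and the cut-off is inactive for large $n$. By the Arzel\`a--Ascoli theorem, $(y^n)$ is relatively compact. Every limit point solves the equation, by dominated convergence. By uniqueness, the whole sequence converges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TS}]
(1) It suffices to work up to a fixed time $T$. Constants $C$ depend only on $T$ and the coefficients. Let $\mathscr S$ be the set of continuous adapted processes $X$ on $[-r_0,T]$ with $X_0=\zeta$ and $\|X\|_{\mathscr S}^2:=\E\sup_{[-r_0,T]}|X|^2<\infty$. It is nonempty and complete for the distance $\|X-X'\|_{\mathscr S}$.

For $X\in\mathscr S$, define $Y=\Phi(X)$ by
\begin{equation}\label{PHI}
\dd Y(t)=b(t,Y_t,\LL_{X_t})\,\dd t+\si(t,X_t,\LL_{X_t})\,\dd W(t),\qquad Y_0=\zeta .
\end{equation}
The unknown does not occur in the stochastic integral. So let
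$$w_0=\zeta,\qquad w(t)=\zeta(0)+\int_0^t\si(s,X_s,\LL_{X_s})\,\dd W(s),$$
and apply Lemma \ref{ODE}, for each sample point, to $F(t,\xi)=b(t,w_t+\xi,\LL_{X_t})$. Its hypotheses hold by $(H1)$--$(H3)$. Then $Y=w+y$ is the unique continuous solution of \eqref{PHI}. It is adapted because every $y^n$ is.

Next we check that $Y\in\mathscr S$. By $(H1)$--$(H3)$ with $\eta=0$ and $\nu=\mu$,
$$2\la b(t,Y_t,\LL_{X_t}),Y(t)\ra^++\|\si(t,X_t,\LL_{X_t})\|_{HS}^2\le C\big(1+\|Y_t\|_\infty^2+\|X_t\|_\infty^2+\|X\|_{\mathscr S}^2\big).$$
Apply Lemma \ref{MAX}, with $\delta=0$ and $\vv=\frac12$, to $Y$ stopped at $T_n=\inf\{t\ge0:|Y(t)|\ge n\}$. The bounded function $u_n(t)=\E\sup_{[-r_0,t\wedge T_n]}|Y|^2$ then satisfies
$$u_n(t)\le C(1+\|X\|_{\mathscr S}^2)+C\int_0^tu_n(s)\,\dd s .$$
Gronwall's lemma and $n\to\infty$ give $Y\in\mathscr S$.

Now let $X,X'\in\mathscr S$, and put
$$u(t)=\E\sup_{[0,t]}|\Phi(X)-\Phi(X')|^2,\qquad v(t)=\E\sup_{[0,t]}|X-X'|^2 .$$
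Note that $\W_2(\LL_{X_t},\LL_{X'_t})^2\le v(t)$. Apply Lemma \ref{MAX} to $\Phi(X)-\Phi(X')$, bounding the drift term by $(H2)$ and the noise coefficient by $(H1)$. This gives $u(t)\le C\int_0^t(u+v)\,\dd s$, whence $u(t)\le C\e^{CT}\int_0^tv\,\dd s$. By iteration,
$$\|\Phi^n(X)-\Phi^n(X')\|_{\mathscr S}^2\le\frac{(CT\e^{CT})^n}{n!}\,\|X-X'\|_{\mathscr S}^2 .$$
So a power of $\Phi$ is a contraction, and $\Phi$ has a unique fixed point. Its fixed points are precisely the solutions of \eqref{SDE} up to time $T$ with $X_0=\zeta$.

(2) Let $Z=X-Y$ and $u(t)=\E\sup_{s\in[-r_0,t]}\e^{\delta s}|Z(s)|^2$, so that
\begin{equation}\label{SEG}
\W_2(\LL_{X_t},\LL_{Y_t})^2\le\E\|Z_t\|_\infty^2\le\e^{\delta(r_0-t)}u(t).
\end{equation}
By $(H2)$, Lemma \ref{MAX} applies with $g(t)=\beta_1(t)\|Z_t\|_\infty^2+\beta_2(t)\E\|Z_t\|_\infty^2$. Together with $(H1)$ and \eqref{SEG}, it yields
$$(1-\vv)u(t)\le\E\|Z_0\|_\infty^2+\e^{\delta r_0}\int_0^tk_\vv(s)u(s)\,\dd s .$$
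Gronwall's lemma and \eqref{SEG} prove (2).

(3) Equip $\CC\times C(\R_+;\R^d)$ with the product of $\mu_0$ and Wiener measure, and with the augmented canonical filtration. Let $G$ be the solution given by (1) on this space, with the first coordinate as initial value and the second as Brownian motion. If $X$ is a solution on any space and $\LL_{X_0}=\mu_0$, then $(X_0,W)$ has this product law. Composition with $(X_0,W)$ therefore preserves laws and adaptedness. It also preserves It\^o integrals: this is clear for simple integrands and extends by the It\^o isometry. So $G(X_0,W)$ solves \eqref{SDE} from $X_0$, and equals $X$ by (1). Hence $X$ has the law of $G$.
\end{proof}

This completes the proof of Theorem \ref{T1}.

\section{Coupling and entropy estimates}

For Theorem \ref{T2} we use coupling by change of measure \cite{ATW}. The construction is a variant of those in \cite{W11,WY}, from which the weighted square $V$ and the H\"older step below are taken. Giving both processes the same delay drift goes back to \cite{ERS}. The simplification is to write the difference of the two processes as $\ell U$, where $\ell$ is deterministic and vanishes from time $T-r_0$ on, and $U$ solves a Lipschitz equation without drift. No singular equation or coupling time then has to be analyzed.

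In this section and the next we assume {\bf(A)}, fix $T>r_0$ and put $\tau=T-r_0$. The functions $\kappa_i,\lambda$ are evaluated at $T$. Constants $C$ depend only on $T$ and the coefficients, and stay bounded when $T$ does.

\begin{thm}\label{TE}
Let $X_0,Y_0$ be $\F_0$-measurable with laws $\mu_0,\nu_0\in\PC$, and put
$$\Delta=\frac{|X_0(0)-Y_0(0)|^2}{\tau}+\|X_0-Y_0\|_\infty^2 .$$
\begin{enumerate}
\item[$(1)$] $\Ent(\nu_T|\mu_T)\le C\,\E\Delta$.
\item[$(2)$] If \eqref{OSC} holds, then $\int(\frac{\dd\nu_T}{\dd\mu_T})^{1/p}\dd\nu_T\le\E\,\e^{C(1+\Delta)}$ for all $p>(1+\kappa_3\lambda)^2$.
\end{enumerate}
\end{thm}

We use Girsanov's theorem in the following form, which needs no Novikov condition.

\begin{lem}\label{GIR}
Let $h$ be progressively measurable, with $I=\int_0^T|h|^2\dd t$ integrable. Let $X$ be continuous and adapted, with $\LL_{X_0}=\mu_0$ and
\begin{equation}\label{CTRL}
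\dd X(t)=b(t,X_t,\mu_t)\,\dd t+\si(t,X(t))\{\dd W(t)+h(t)\,\dd t\},\qquad t\in[0,T].
\end{equation}
Put $N=\int_0^T\la h,\dd W\ra$ and $R=\e^{-N-I/2}$. Then
\begin{equation}\label{DOM}
\E[Rf(X_T)]\le\mu_T(f)\qquad\text{for measurable }f\ge0,
\end{equation}
with equality if $I$ is bounded. Moreover, $\rho=\LL_{X_T}$ satisfies, for $q>0$ and $r>1$,
$$\Ent(\rho|\mu_T)\le\frac12\E I,\qquad\int\Big(\frac{\dd\rho}{\dd\mu_T}\Big)^q\dd\rho\le\E\exp\Big[\frac{r(q+rq^2)}{2(r-1)}\,I\Big].$$
\end{lem}

\begin{proof}
For $h=0$, \eqref{CTRL} is an equation with Lipschitz coefficients, whose solution is unique pathwise and in law and has segment laws $\mu_t$. So Girsanov's theorem gives equality in \eqref{DOM} when $I$ is bounded. In general, set $h$ to zero once $\int_0^t|h|^2\dd s$ reaches $n$, and let $X^n,R_n$ be the corresponding solution from $X_0$ and density. By pathwise uniqueness up to that stopping time, they agree with $X,R$ on $\{I<n\}$. Thus
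$$\E[Rf(X_T)1_{\{I<n\}}]\le\E[R_nf(X^n_T)]=\mu_T(f),$$
and $n\to\infty$ gives \eqref{DOM}.

As $R>0$, \eqref{DOM} implies that $\rho\ll\mu_T$ and $\frac{\dd\rho}{\dd\mu_T}(X_T)\,\E[R|X_T]\le1$ a.s. By the conditional Jensen inequality, the two quantities to be estimated are at most $\E[-\log R]=\frac12\E I$ and $\E R^{-q}$ respectively. Finally,
$$R^{-q}=\big(\e^{rqN-r^2q^2I/2}\big)^{1/r}\,\e^{(q+rq^2)I/2},$$
and the term in parentheses has mean at most $1$. Apply H\"older's inequality, and drop the outer power $(r-1)/r$, which acts on a number at least $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TE}]
Let $Y$ solve \eqref{SDE} from $Y_0$. For $a\ge1$ put $\ell(t)=\{(1-t/\tau)^+\}^a$, and solve
$$\dd U=1_{\{t<\tau\}}\frac{\si(t,Y+\ell U)-\si(t,Y)}{\ell}\,\dd W,\qquad U(0)=X_0(0)-Y_0(0).$$
The coefficient vanishes at $U=0$ and is $\sqrt{\kappa_1}$-Lipschitz in $U$. So It\^o's classical theorem gives a solution with $\E\sup_{[0,T]}|U|^2\le C\,\E|U(0)|^2$. Extend $X_0$ by setting $X=Y+\ell U$ on $[0,T]$. Then $X_T=Y_T$ has law $\nu_T$, and $X$ satisfies \eqref{CTRL} with
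$$h(t)=\si(t,X(t))^{-1}\big\{\ell'(t)U(t)+b(t,Y_t,\nu_t)-b(t,X_t,\mu_t)\big\}.$$
Let $A(t)=\int_0^t|\ell'U|^2\dd s$. Theorem \ref{TS}(2) gives $\W_2(\mu_t,\nu_t)^2\le C\,\E\Delta$ for $t\le T$. So by {\bf(A)},
\begin{equation}\label{COST}
\sqrt I\le\lambda\sqrt{A(\tau)}+\lambda\kappa_2\sqrt T\,\sup_{[0,\tau]}|\ell U|+C\sqrt{\Delta+\E\Delta}.
\end{equation}
In particular $\E I<\infty$, and Lemma \ref{GIR} applies with $\rho=\nu_T$.

(1) Take $a=1$. Then $A(\tau)\le\tau^{-1}\sup_{[0,\tau]}|U|^2$, and \eqref{COST} gives $\E I\le C\,\E\Delta$.

(2) On $[0,\tau]$ let $V=\frac a\tau(1-t/\tau)^{2a-1}|U|^2$. Then $V(0)\le a\Delta$ and $V\ge\frac aT|\ell U|^2$. By It\^o's formula,
$$\dd V\le-\Big(2-\frac{1+\kappa_1T}{a}\Big)\dd A+\dd M,\qquad\dd M=-2\big\la\ell'U,\{\si(t,X)-\si(t,Y)\}\dd W\big\ra,$$
where $M(0)=0$. With $\Xi=\sup_{[0,\tau]}(M-A)$, it follows that
\begin{equation}\label{BOTH}
\frac aT|\ell U|^2+\Big(1-\frac{1+\kappa_1T}{a}\Big)A\le a\Delta+\Xi\qquad\text{on }[0,\tau].
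\end{equation}
For $a>1+\kappa_1T$, the first two terms on the right of \eqref{COST} therefore add up to at most $\lambda\theta_a\sqrt{a\Delta+\Xi}$, where
$$\theta_a=\Big(1-\frac{1+\kappa_1T}{a}\Big)^{-1/2}+\frac{\kappa_2T}{\sqrt a}\longrightarrow1\qquad(a\to\infty).$$
Put $m=1+\kappa_3\lambda$ and fix $a$ with $\theta_a^2\le1+\frac12m^{-3}$. One value of $a$ serves for all $T$ in a bounded set. Squaring \eqref{COST} and using Young's inequality, we get
\begin{equation}\label{IB}
I\le(1+m^{-3})\lambda^2\,\Xi+C(\Delta+\E\Delta).
\end{equation}

By \eqref{OSC}, $\la M\ra\le4\kappa_3^2A$. If $\kappa_3>0$, the maximal inequality for the stochastic exponential of $M/(2\kappa_3^2)$ gives $\PP(\Xi>x\,|\,\F_0)\le\e^{-x/(2\kappa_3^2)}$ for $x\ge0$. If $\kappa_3=0$, then $\Xi=0$. In both cases,
\begin{equation}\label{EXP}
\E[\e^{s\Xi}\,|\,\F_0]\le(1-2\kappa_3^2s)^{-1}\qquad\text{for }s\ge0\text{ with }2\kappa_3^2s<1 .
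\end{equation}

Now use Lemma \ref{GIR} with $q=1/p<m^{-2}$ and $r=m+1$. The coefficient of $I$ is at most $c=(m+1)(m^2+m+1)/(2m^5)\le3$. For $s=c(1+m^{-3})\lambda^2$, the identity $\kappa_3\lambda=m-1$ gives
$$2\kappa_3^2s=(1-m^{-2})(1-m^{-6})\le1-m^{-2}.$$
Hence \eqref{IB}, \eqref{EXP} and Jensen's inequality yield
$$\int\Big(\frac{\dd\nu_T}{\dd\mu_T}\Big)^{\frac1p}\dd\nu_T\le\E\,\e^{cI}\le m^2\,\e^{C\E\Delta}\,\E\,\e^{C\Delta}\le m^2\,\E\,\e^{2C\Delta},$$
which proves (2).
\end{proof}

\section{Shift estimates and integration by parts}

Theorem \ref{T3} follows by applying Lemma \ref{GIR} to a deterministic shift. This is Wang's argument \cite{W14}, \cite[Section 4.2]{Wbook}, included to make the paper self-contained. Under the assumptions of Theorem \ref{T3}, let $X$ solve \eqref{SDE} with $\LL_{X_0}=\mu_0$. Given $\eta\in\HH^1$, define
$$z=0\ \text{ on }[-r_0,0],\qquad z(t)=\frac t\tau\,\eta(-r_0)\ \text{ on }[0,\tau],\qquad z(t)=\eta(t-T)\ \text{ on }[\tau,T].$$
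Then $z_T=\eta$. With $J=J(T,\eta)$, we have $\int_0^T|z'|^2\dd t=J$ and $\|z_t\|_\infty^2\le TJ$.

\begin{thm}\label{TD}
Let $h(t)=\si(t)^{-1}\{z'(t)-\nabla_{z_t}b(t,\cdot,\mu_t)(X_t)\}$ and $N=\int_0^T\la h,\dd W\ra$. Then
\begin{equation}\label{IBP}
\partial_\eta\mu_T(A)=-\E[1_A(X_T)N]\qquad\text{for all Borel sets }A\subset\CC,
\end{equation}
and the conclusions of Theorem \ref{T3} hold at time $T$ with $C$ in place of $\Psi(T)$.
\end{thm}

\begin{proof}
For $\vv\in\R$, the process $X+\vv z$ satisfies \eqref{CTRL} with the control
$$h_\vv(t)=\si(t)^{-1}\big\{\vv z'(t)+b(t,X_t,\mu_t)-b(t,X_t+\vv z_t,\mu_t)\big\},\qquad\int_0^T|h_\vv|^2\dd t\le C\vv^2J .$$
The law of $X_T-\eta$ is $\mu_T^\eta$. So Lemma \ref{GIR} with $\vv=-1$, $q=1/p$ and $r=2$ gives $\mu_T^\eta\ll\mu_T$ and the first two estimates, because $q+2q^2\le3$.

Let $R_\vv$ be the density associated with $h_\vv$. Equality in \eqref{DOM} gives
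$$\mu_T(A+\vv\eta)=\E[R_\vv1_A(X_T)].$$
As $\vv\to0$, dominated convergence gives $h_\vv/\vv\to h$ in $L^2(\dd t\times\PP)$, so $(R_\vv-1)/\vv\to-N$ in probability. Since $\E(R_\vv-1)^2\le\e^{C\vv^2J}-1$, these quotients are bounded in $L^2$ for $0<|\vv|\le1$, and hence converge in $L^1$. This proves \eqref{IBP}. Thus $\partial_\eta\mu_T$ has the density $-\E[N|X_T=\cdot\,]$ with respect to $\mu_T$, and its squared $L^2(\mu_T)$-norm is at most $\E N^2\le CJ$.
\end{proof}

\end{document}
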